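\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\cA}{{\mathbf A}}
\newcommand{\cB}{{\mathbf B}}
\newcommand{\cC}{{\mathbf C}}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title{The universal Askey-Wilson algebra and\\
distance-regular graphs of $q$-Racah type:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\Delta_q$ be the universal Askey-Wilson algebra, and let $T$ be a
subconstituent algebra of a distance-regular graph of $q$-Racah type.
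Terwilliger and \v{Z}itnik constructed a surjective algebra homomorphism
$\Delta_q\to T$ for the case in which all irreducible $T$-modules are thin.
Their proof depends on the classification of Leonard systems and on the
Askey-Wilson relations for Leonard pairs. We give a short proof that quotes
neither result, and that yields the same homomorphism and the same formulas
for the central elements. A commutator identity shows that it is enough to
test the relations on three one-dimensional subspaces of each irreducible
module, and by symmetry the three tests are a single calculation.
\end{abstract}

%==========================================================================
\section{Introduction}

The Askey-Wilson algebra goes back to Zhedanov \cite{Zhedanov}. Its central
extension $\Delta_q$, known as the universal Askey-Wilson algebra, is due to
Terwilliger \cite{UAWA}. In \cite{TZ}, Terwilliger and \v{Z}itnik connected
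$\Delta_q$ with the distance-regular graphs of $q$-Racah type. Our purpose is
to give a short and elementary proof of their theorem.

We use the following conventions. All algebras are over $\C$, associative, and
unital. Throughout, $q$ is a nonzero complex number with $q^4\ne1$; it is
allowed to be a root of unity.

The algebra $\Delta_q$ is presented by three generators $A,B,C$, subject to
the requirement that the elements
\begin{equation}\label{eq:Delta}
A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}},\qquad
B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}},\qquad
C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}
\end{equation}
be central \cite[Definition~1.2]{UAWA}.

We next describe the theorem; the terms are defined in Sections
\ref{sec:drg}--\ref{sec:main}. Take a distance-regular graph of $q$-Racah
type, and let $T$ be its subconstituent algebra with respect to some vertex.
Suppose that all irreducible $T$-modules are thin. According to
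\cite[Theorems~5.12--5.15]{TZ}, there is a surjective homomorphism
$\Delta_q\to T$ that takes $A$ and $B$ to normalized versions of the adjacency
matrix and the dual adjacency matrix. Moreover the images of the elements
(\ref{eq:Delta}) are given by explicit formulas. These statements are
Theorems \ref{thm:C} and \ref{thm:hom} below.

The difficulty lies in proving three relations on a single thin module. In
\cite{TZ} they are quoted from Huang \cite[Theorem~10.1]{Huang}. Huang relies
on two substantial results. One is the classification of Leonard systems
\cite[Theorem~1.9]{LS} (see \cite{Notes} for a shorter proof), from which he
computes the whole parameter array. The other is the theorem of Terwilliger
and Vidunas \cite{TV} that a Leonard pair satisfies the Askey-Wilson
relations, together with their formulas for the coefficients. Worawannotai
\cite[Section~14]{Wor} had also carried the relations of \cite{TV} over to
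$T$, with central coefficients.

Our argument runs as follows. We let the third relation define $C$, and write
$R,S$ for the amounts by which the other two relations fail. Then $R$ commutes
with $B$, and $S$ commutes with $A$, and $AR-RA=SB-BS$. These three facts force
$R=S=0$ as soon as $R$ vanishes on one extreme eigenspace of $B$ and $S$
vanishes on the two extreme eigenspaces of $A$. That condition is checked from
one diagonal entry of $A$. No split decomposition or parameter array is
needed, and modules of small diameter are covered along with the rest.

The closest earlier argument is the proof of \cite[Theorem~1.5]{TV}, and we
borrow three things from it: the blockwise evaluation of $R$, the idea of
showing that a map commuting with $A$ is a polynomial of low degree in $A$,
and the commutator identity. In \cite{TV} that identity appears at the end, to
match one coefficient in two relations already established. Here it is the
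starting point, and the reduction to the extreme eigenspaces is what it adds.
The parametrization by scalars $a,b,c$ is that of \cite{Huang}.

Here is the layout. Section \ref{sec:LS} concerns Leonard systems of $q$-Racah
type, and Section \ref{sec:AW} proves the three relations for them. Sections
\ref{sec:drg} and \ref{sec:mod} collect standard material on distance-regular
graphs and their $T$-modules. Section \ref{sec:main} contains the main
results, and Section \ref{sec:ex} gives an example.

%==========================================================================
\section{Leonard systems of $q$-Racah type}\label{sec:LS}

In this section we attach a scalar $\kappa$ to a Leonard system of $q$-Racah
type, and show that it has two symmetries. For nonzero $y\in\C$ write
$$
\an{y}=y+y^{-1},\qquad\qquad [y]=y-y^{-1}.
$$
Thus $\an{y^{-1}}=\an y$ and $[y^{-1}]=-[y]$, and $[q^2]=[q]\an q\ne0$.
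Expanding both sides shows that
\begin{align}
[y]\an z&=[yz]+[y/z],\label{eq:id1}\\
\an y\an z+[y/q][z/q]&=\an q\an{yz/q}.\label{eq:id2}
\end{align}
Let $d\ge0$ be an integer and let $W$ be a complex vector space of dimension
$d+1$.

\begin{definition}\label{def:LS}
\cite[Definition~1.4]{LS}.
Let $A,B$ be linear maps on $W$, each with $d+1$ distinct eigenvalues. Write
$A=\sum_{i=0}^d\theta_iE_i$ and $B=\sum_{i=0}^d\theta^*_iE^*_i$, where the
$E_i$ and $E_i^*$ are the rank one projections onto the eigenspaces. The
sequence $\Phi=(A,\{E_i\}_{i=0}^d,B,\{E^*_i\}_{i=0}^d)$ is a {\em Leonard
system} if both $E^*_iAE^*_j$ and $E_iBE_j$ are zero for $|i-j|>1$ and nonzero
for $|i-j|=1$. It has {\em $q$-Racah type with parameters $(a,b)$} if $a,b$
are nonzero scalars and
$$
\theta_i=\an{aq^{2i-d}},\qquad \theta^*_i=\an{bq^{2i-d}}
\qquad(0\le i\le d).
$$
\end{definition}

Until the end of Section \ref{sec:AW}, let $\Phi$ be a Leonard system of
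$q$-Racah type with parameters $(a,b)$. Then so are
$$
\Phi^*=(B,\{E^*_i\}_{i=0}^d,A,\{E_i\}_{i=0}^d),\qquad
\Phi^\Downarrow=(A,\{E_{d-i}\}_{i=0}^d,B,\{E^*_i\}_{i=0}^d),
$$
with parameters $(b,a)$ and $(a^{-1},b)$ respectively. Fix a nonzero vector
$\xi\in E^*_0W$. The next lemma is standard; compare
\cite[Sections~4,~6]{Notes}.

\begin{lemma}\label{lem:cyclic}
For $0\le i\le d$ the vectors $\xi,A\xi,\dots,A^i\xi$ span
$E^*_0W+\cdots+E^*_iW$. Consequently, a linear map on $W$ that commutes with
$A$ and kills $\xi$ is zero.
\end{lemma}

\begin{proof}
By Definition \ref{def:LS} and induction, $A^i\xi$ lies in
$E^*_0W+\cdots+E^*_iW$ and has a nonzero component in $E^*_iW$. This gives the
first assertion. A map as in the second assertion kills every $A^i\xi$.
\end{proof}

Since $E_0^*$ and $E_0$ have rank one, there are scalars $a_0,a_0^*$ with
$E^*_0AE^*_0=a_0E^*_0$ and $E_0BE_0=a^*_0E_0$. For $d\ge1$ we have
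\begin{equation}\label{eq:diff}
\theta^*_1-\theta^*_0=[q][bq^{1-d}],\qquad\qquad
\theta_d-\theta_0=[a][q^d],
\end{equation}
and in particular $[q^d]\ne0$.

\begin{definition}\label{def:kappa}
Put $\kappa=0$ if $d=0$, and otherwise put
\begin{equation}\label{eq:kappa}
\kappa=\an{a^{-1}bq^{1-d}}
+\frac{(\theta^*_0-\theta^*_1)(a_0-\theta_d)}{[q][q^d]}.
\end{equation}
Let $c$ be a nonzero complex number with $\an c=\kappa$.
\end{definition}

These are the scalars $\kappa,c$ of \cite[Section~2]{TZ}, where the numerator
in (\ref{eq:kappa}) is called $\phi_1$.

\begin{lemma}\label{lem:a0}
We have $[bq^{1-d}]\,a_0=\an a[bq]-\kappa[q^d]$.
\end{lemma}

\begin{proof}
For $d=0$ this holds because $a_0=\an a$. For $d\ge1$, lines (\ref{eq:diff}),
(\ref{eq:kappa}) and then (\ref{eq:id1}) give
\begin{align*}
\kappa[q^d]+[bq^{1-d}]\,a_0
&=[q^d]\an{a^{-1}bq^{1-d}}+[bq^{1-d}]\an{aq^d}\\
&=[a^{-1}bq]+[ab^{-1}q^{2d-1}]+[abq]+[a^{-1}bq^{1-2d}].
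\end{align*}
The second and fourth terms cancel, and the other two add up to $[bq]\an a$.
\end{proof}

In \cite[Section~8]{Huang} the following symmetries are read off from the
parameter array. We obtain them directly.

\begin{lemma}\label{lem:sym}
The systems $\Phi$, $\Phi^\Downarrow$, $\Phi^*$ have the same $\kappa$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Lemma \ref{lem:a0} expresses $\kappa$ in terms of
$\an a$, $b$, $a_0$, and these are the same for $\Phi$ and $\Phi^\Downarrow$.
So the two systems share $\kappa$, and (\ref{eq:kappa}) applied to
$\Phi^\Downarrow$ reads
\begin{equation}\label{eq:kappa2}
\kappa=\an{abq^{1-d}}
+\frac{(\theta^*_0-\theta^*_1)(a_0-\theta_0)}{[q][q^d]}.
\end{equation}
From $A\xi\in a_0\xi+E^*_1W$ and $E_0B=a^*_0E_0+E_0BE_1$ we get
\begin{align*}
(B-\theta^*_1I)(A-\theta_1I)\xi&=(\theta^*_0-\theta^*_1)(a_0-\theta_1)\xi,\\
E_0(B-\theta^*_1I)(A-\theta_1I)&=(\theta_0-\theta_1)(a^*_0-\theta^*_1)E_0.
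\end{align*}
By Lemma \ref{lem:cyclic} we have $E_0\xi\ne0$, so the two scalars on the
right are equal. Subtracting $(\theta_0-\theta_1)(\theta^*_0-\theta^*_1)$ from
each gives
$$
(\theta^*_0-\theta^*_1)(a_0-\theta_0)=(\theta_0-\theta_1)(a^*_0-\theta^*_0).
$$
Hence the right-hand side of (\ref{eq:kappa2}) is the same for $\Phi$ and
$\Phi^*$.
\end{proof}

%==========================================================================
\section{The Askey-Wilson relations}\label{sec:AW}

We keep the Leonard system $\Phi$ of Section \ref{sec:LS}. Define scalars
$$
\alpha=\an a\an{q^{d+1}}+\an b\kappa,\qquad
\beta=\an b\an{q^{d+1}}+\an a\kappa,\qquad
\gamma=\kappa\an{q^{d+1}}+\an a\an b,
$$
and define linear maps $C,R,S$ on $W$ by
\begin{align}
C&=\frac{\gamma}{\an q}I-\frac{qAB-q^{-1}BA}{[q^2]},\label{eq:C}\\
R&=A+\frac{qBC-q^{-1}CB}{[q^2]}-\frac{\alpha}{\an q}I,\notag\\
S&=B+\frac{qCA-q^{-1}AC}{[q^2]}-\frac{\beta}{\an q}I.\notag
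\end{align}
Our goal is to show that $R=S=0$. Eliminating $C$ gives
\begin{align}
R&=A+\frac{B^2A-\an{q^2}BAB+AB^2}{[q^2]^2}
+\frac{\gamma}{\an q^2}B-\frac{\alpha}{\an q}I,\label{eq:R}\\
S&=B+\frac{A^2B-\an{q^2}ABA+BA^2}{[q^2]^2}
+\frac{\gamma}{\an q^2}A-\frac{\beta}{\an q}I.\label{eq:S}
\end{align}

\begin{lemma}\label{lem:comm}
We have $AR-RA=SB-BS$.
\end{lemma}

\begin{proof}
By (\ref{eq:R}) and (\ref{eq:S}), both sides equal
$$
\frac{A^2B^2-B^2A^2-\an{q^2}(ABAB-BABA)}{[q^2]^2}
+\frac{\gamma}{\an q^2}(AB-BA).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:R}
The following hold.
\begin{itemize}
\item[{\rm(i)}] $R$ commutes with each $E^*_i$, and hence with $B$.
\item[{\rm(ii)}] $RE^*_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p(y,z)=1+(y-q^2z)(y-q^{-2}z)/[q^2]^2$, a symmetric polynomial. By
(\ref{eq:R}),
\begin{equation}\label{eq:block}
E^*_iRE^*_j=p(\theta^*_i,\theta^*_j)\,E^*_iAE^*_j
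+\delta_{ij}\Bigl(\frac{\gamma\theta^*_i}{\an q^2}
-\frac{\alpha}{\an q}\Bigr)E^*_i.
\end{equation}

(i) We must show that (\ref{eq:block}) is zero for $i\ne j$. If $|i-j|>1$ then
$E^*_iAE^*_j=0$. If $|i-j|=1$ then $\theta^*_i,\theta^*_j$ are $\an s$ and
$\an{q^2s}$ in some order, for a suitable $s$, and
$$
p(\an s,\an{q^2s})=1+\frac{(1-q^4)s\cdot(1-q^{-4})s^{-1}}{[q^2]^2}=0.
$$

(ii) Put $t=bq^{-d}$, so that $\theta^*_0=\an t$. We have
$p(y,y)=1-y^2/\an q^2$. By (i) and (\ref{eq:block}), it is therefore enough to
show that
\begin{equation}\label{eq:goal}
(\an q^2-\an t^2)\,a_0+\gamma\an t=\alpha\an q.
\end{equation}
Taking $y=t$ and $z=t^{-1}$ in (\ref{eq:id2}) gives
$\an q^2-\an t^2=-[t/q][qt]$, and Lemma \ref{lem:a0} gives
$[qt]a_0=\an a[bq]-\kappa[q^d]$. So the left-hand side of (\ref{eq:goal}) is
$$
\kappa\Bigl(\an t\an{q^{d+1}}+[t/q][q^d]\Bigr)
+\an a\Bigl(\an t\an b-[t/q][bq]\Bigr).
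$$
By (\ref{eq:id2}) with $y=t$ and $z=q^{d+1}$, the coefficient of $\kappa$ is
$\an q\an b$. By (\ref{eq:id2}) with $y=t$ and $z=b^{-1}$, the coefficient of
$\an a$ is $\an q\an{q^{d+1}}$. The total is $\alpha\an q$.
\end{proof}

\begin{corollary}\label{cor:S}
The map $S$ commutes with $A$, and $SE_0=SE_d=0$.
\end{corollary}

\begin{proof}
We use Lemma \ref{lem:sym} and (\ref{eq:R}), (\ref{eq:S}). Passing from $\Phi$
to $\Phi^*$ swaps $\alpha,\beta$ and fixes $\gamma$, so it swaps $R,S$. Thus
Lemma \ref{lem:R} for $\Phi^*$ says that $S$ commutes with $A$ and $SE_0=0$.
Passing from $\Phi$ to $\Phi^\Downarrow$ fixes $S$ and replaces $E_0$ by
$E_d$, so $SE_d=0$ as well.
\end{proof}

\begin{theorem}\label{thm:AW}
We have $R=S=0$.
\end{theorem}

\begin{proof}
If $d=0$ then $E_0=E^*_0=I$ and we are done, so assume $d\ge1$. Apply both
sides of Lemma \ref{lem:comm} to $\xi$. Since $R\xi=0$ and
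$B\xi=\theta^*_0\xi$, we obtain
\begin{equation}\label{eq:key}
(B-\theta^*_0I)S\xi=RA\xi.
\end{equation}
The vector $A\xi$ lies in $E^*_0W+E^*_1W$, and by Lemma \ref{lem:R}(i) so does
$RA\xi$. For $i\ge2$, applying $E_i^*$ to (\ref{eq:key}) thus gives
$(\theta^*_i-\theta^*_0)E^*_iS\xi=0$. Hence $S\xi\in E^*_0W+E^*_1W$, and by
Lemma \ref{lem:cyclic} there are scalars $\lambda,\mu$ with
$S\xi=\lambda A\xi+\mu\xi$.

The map $S-\lambda A-\mu I$ commutes with $A$ and kills $\xi$, so
$S=\lambda A+\mu I$. By Corollary \ref{cor:S} the polynomial $\lambda y+\mu$
vanishes at the two distinct points $y=\theta_0$ and $y=\theta_d$. Therefore
$S=0$. Now $R$ commutes with $A$ by Lemma \ref{lem:comm}, and it kills $\xi$,
so $R=0$.
\end{proof}

\begin{note}
The scalar $\kappa$ serves only to identify $\alpha,\beta,\gamma$. To see that
some choice of these three scalars gives $R=S=0$, even less is needed. Indeed
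Lemma \ref{lem:comm}, Lemma \ref{lem:R}(i), and the equation $AS=SA$ hold for
every choice. The case $d=0$ is trivial, so let $d\ge1$. Since
$\theta^*_0\ne\theta^*_1$, by (\ref{eq:block}) we can pick $\alpha,\gamma$ so
that $R$ vanishes on $E^*_0W+E^*_1W$. Then $S\xi\in\C\xi$ by (\ref{eq:key}),
and we pick $\beta$ so that $S\xi=0$. Lemma \ref{lem:cyclic} gives $S=0$ and
then $R=0$.
\end{note}

%==========================================================================
\section{Background on distance-regular graphs}\label{sec:drg}

This section fixes notation and lists the standard facts that we use. General
references are \cite{BCN} and \cite{Talg}.

Let $\G$ be a finite connected simple graph with vertex set $X$, distance
function $\partial$, and diameter $D\ge3$. We assume that $\G$ is {\em
distance-regular}: for all $i,j$ and all $y,z\in X$, the number of vertices at
distance $i$ from $y$ and distance $j$ from $z$ depends only on $i$, $j$,
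$\partial(y,z)$. Matrices indexed by $X$ act on $V=\C^X$. The adjacency matrix
$A_1$ has exactly $D+1$ eigenspaces. Let $E_0,\dots,E_D$ be the orthogonal
projections onto them, with $E_0V$ spanned by the all-ones vector. The
entrywise product $E_i\circ E_j$ is a linear combination
$|X|^{-1}\sum_hq^h_{ij}E_h$. We assume that the ordering is {\em
$Q$-polynomial}, meaning that $q^1_{ij}$ is zero for $|i-j|>1$ and nonzero for
$|i-j|=1$.

Choose a vertex $x$. For $0\le i\le D$ let $E^*_i$ be the diagonal matrix that
projects onto the coordinates at distance $i$ from $x$. The {\em dual
adjacency matrix} $A_1^*$ is the diagonal matrix whose $(y,y)$-entry is
$|X|(E_1)_{xy}$. By \cite[Lemmas~3.2,~3.11]{Talg} we have
$$
A_1=\sum_{i=0}^D\theta_iE_i,\qquad\qquad A^*_1=\sum_{i=0}^D\theta^*_iE^*_i,
$$
where the $\theta_i$ are distinct and the $\theta^*_i$ are distinct, and
\begin{equation}\label{eq:tri}
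E^*_iA_1E^*_j=0,\qquad E_iA^*_1E_j=0\qquad\qquad(|i-j|>1).
\end{equation}
The {\em subconstituent algebra} $T=T(x)$ is the algebra generated by
$A_1,A^*_1$. It contains all the $E_i$ and $E_i^*$. It is semisimple, because
its generators are real symmetric matrices.

%==========================================================================
\section{Thin $T$-modules}\label{sec:mod}

A {\em $T$-module} is a $T$-invariant subspace of the {\em standard module}
$V$. Since $T$ is semisimple, $V$ is a direct sum of irreducible $T$-modules.
Let $\Psi$ be the set of isomorphism classes of irreducible $T$-modules. By
Wedderburn theory \cite[Chapter~IV]{CR}, for each $\psi\in\Psi$ there is a
central element $e_\psi\in T$ that acts as the identity on the modules in
$\psi$ and as zero on all other irreducible $T$-modules.

Let $W$ be an irreducible $T$-module. Its {\em endpoint} $\rho$ is the least
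$i$ with $E^*_iW\ne0$, and its {\em dual endpoint} $\tau$ is the least $i$
with $E_iW\ne0$. The module $W$ is {\em thin} if all the spaces $E^*_iW$ and
$E_iW$ have dimension at most one. In that case its {\em diameter} is
$d=\dim W-1$. The following lemma is part of \cite[Theorem~4.1]{Talg2}; we
include the proof.

\begin{lemma}\label{lem:thin}
If $W$ is thin, then
$(A_1,\{E_{\tau+i}\}_{i=0}^d,A^*_1,\{E^*_{\rho+i}\}_{i=0}^d)$ restricts to a
Leonard system on $W$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{h\le i}E^*_hW$ and $\sum_{h>i}E^*_hW$ are both nonzero.
They are proper subspaces of $W$ invariant under $A^*_1$, so neither is
invariant under $A_1$. By (\ref{eq:tri}) this means that
$E^*_{i+1}A_1E^*_i$ and $E^*_iA_1E^*_{i+1}$ are nonzero on $W$. In particular
the indices $h$ with $E^*_hW\ne0$ are consecutive, and by thinness they are
$\rho,\dots,\rho+d$. The same reasoning applies with $A_1,A^*_1$ interchanged.
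Together with (\ref{eq:tri}), this verifies Definition \ref{def:LS}.
\end{proof}

%==========================================================================
\section{The main results}\label{sec:main}

We now combine Theorem \ref{thm:AW} with Lemma \ref{lem:thin}. In this section
we suppose that all irreducible $T$-modules are thin, and that the
$Q$-polynomial structure has {\em $q$-Racah type}. The latter means that
$$
\theta_i=w+uq^{2i-D}+vq^{D-2i},\qquad
\theta^*_i=w^*+u^*q^{2i-D}+v^*q^{D-2i}\qquad(0\le i\le D)
$$
for some complex numbers $w,w^*$ and nonzero complex numbers $u,v,u^*,v^*$.
Following \cite{TZ}, choose $a,b$ with $a^2=u/v$ and $b^2=u^*/v^*$, and put
$$
\cA=\frac{A_1-wI}{av},\qquad\qquad\cB=\frac{A^*_1-w^*I}{bv^*}.
$$
These two matrices generate $T$.

\begin{lemma}\label{lem:param}
Let $W$ be an irreducible $T$-module with endpoint $\rho$, dual endpoint
$\tau$, and diameter $d$. Then
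$(\cA,\{E_{\tau+i}\}_{i=0}^d,\cB,\{E^*_{\rho+i}\}_{i=0}^d)$ restricts to a
Leonard system on $W$ of $q$-Racah type, with parameters
$$
a(W)=aq^{2\tau+d-D},\qquad\qquad b(W)=bq^{2\rho+d-D}.
$$
\end{lemma}

\begin{proof}
It restricts to a Leonard system by Lemma \ref{lem:thin}. The eigenvalue of
$\cA$ for $E_{\tau+i}$ is $\an{aq^{2\tau+2i-D}}=\an{a(W)q^{2i-d}}$, and
similarly for $\cB$.
\end{proof}

The diameter, the two parameters, and the scalar $\kappa$ of this Leonard
system depend only on the isomorphism class $\psi$ of $W$. Denote them by
$d(\psi),a(\psi),b(\psi),\kappa(\psi)$, and choose $c(\psi)$ with
$\an{c(\psi)}=\kappa(\psi)$.

\begin{definition}\label{def:central}
\cite[Section~5]{TZ}. With all sums taken over $\psi\in\Psi$, put
$$
\ba=\sum a(\psi)e_\psi,\quad
\bb=\sum b(\psi)e_\psi,\quad
\bc=\sum c(\psi)e_\psi,\quad
\Lambda=\sum q^{d(\psi)+1}e_\psi.
$$
\end{definition}

These are central elements of $T$. They are invertible in $T$, since all the
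coefficients are nonzero.

\begin{theorem}\label{thm:C}
Exactly one element $\cC\in T$ satisfies
\begin{align}
\cA+\frac{q\,\cB\cC-q^{-1}\cC\cB}{q^2-q^{-2}}&=
\frac{(\ba+\ba^{-1})(\Lambda+\Lambda^{-1})+(\bb+\bb^{-1})(\bc+\bc^{-1})}
{q+q^{-1}},\label{eq:T1}\\
\cB+\frac{q\,\cC\cA-q^{-1}\cA\cC}{q^2-q^{-2}}&=
\frac{(\bb+\bb^{-1})(\Lambda+\Lambda^{-1})+(\bc+\bc^{-1})(\ba+\ba^{-1})}
{q+q^{-1}},\label{eq:T2}\\
\cC+\frac{q\,\cA\cB-q^{-1}\cB\cA}{q^2-q^{-2}}&=
\frac{(\bc+\bc^{-1})(\Lambda+\Lambda^{-1})+(\ba+\ba^{-1})(\bb+\bb^{-1})}
{q+q^{-1}}.\label{eq:T3}
\end{align}
\end{theorem}

\begin{proof}
Equation (\ref{eq:T3}) has a unique solution $\cC$, and it lies in $T$. Let
$W$ be an irreducible $T$-module, and apply Section \ref{sec:AW} to the
Leonard system of Lemma \ref{lem:param}. The three right-hand sides act on $W$
as the scalars $\alpha/\an q$, $\beta/\an q$, $\gamma/\an q$. So $\cC$ acts on
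$W$ as the map $C$ of (\ref{eq:C}), and on $W$ the equations (\ref{eq:T1}),
(\ref{eq:T2}) say that $R=0$, $S=0$. This is Theorem \ref{thm:AW}. Since $V$
is a sum of irreducible $T$-modules, the equations hold on $V$.
\end{proof}

\begin{theorem}\label{thm:hom}
The assignment $A\mapsto\cA$, $B\mapsto\cB$, $C\mapsto\cC$ extends to a
surjective algebra homomorphism $\Delta_q\to T$. In particular $V$ is a
$\Delta_q$-module, with $A,B,C$ acting as $\cA,\cB,\cC$.
\end{theorem}

\begin{proof}
The right-hand sides of (\ref{eq:T1})--(\ref{eq:T3}) are central in $T$, so
$\cA,\cB,\cC$ satisfy the defining relations of $\Delta_q$. The resulting
homomorphism is onto because $\cA,\cB$ generate $T$.
\end{proof}

%==========================================================================
\section{The 2-homogeneous bipartite case}\label{sec:ex}

As an illustration we revisit the example of \cite[Section~6]{TZ}. Let $\G$ be
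a 2-homogeneous bipartite distance-regular graph other than a hypercube. We
take two facts from Curtin \cite{Curtin1,Curtin2}, in the form recorded in
\cite{TZ}. First, for a suitable $q$ the graph has $q$-Racah type with
$w=w^*=0$, $u=-v$, $u^*=-v^*$. Second, each irreducible $T$-module is thin,
with $\tau=\rho$ and $d=D-2\rho$.

\begin{corollary}{\rm\cite[Theorem~6.9]{TZ}.}
For this graph the right-hand sides of {\rm(\ref{eq:T1})--(\ref{eq:T3})} are
zero.
\end{corollary}

\begin{proof}
Let $W$ be an irreducible $T$-module. By Lemma \ref{lem:param} we have
$a(W)^2=b(W)^2=-1$, so $\an{a(W)}=\an{b(W)}=0$. As $\G$ is bipartite and
$w=0$, we have $E^*_\rho\cA E^*_\rho=0$, so $a_0=0$. Now $\kappa=0$, by Lemma
\ref{lem:a0} if $d\ge1$ and by definition if $d=0$. Hence
$\alpha=\beta=\gamma=0$.
\end{proof}

%==========================================================================
\begin{thebibliography}{99}

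\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier,
{\em Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{Curtin1}
B.~Curtin, 2-homogeneous bipartite distance-regular graphs,
{\em Discrete Math.} 187 (1998), 39--70.

\bibitem{Curtin2}
B.~Curtin, The Terwilliger algebra of a 2-homogeneous bipartite
distance-regular graph, {\em J. Combin. Theory Ser. B} 81 (2001), 125--141.

\bibitem{CR}
C.~W.~Curtis, I.~Reiner, {\em Representation Theory of Finite Groups and
Associative Algebras}, Interscience, New York, 1962.

\bibitem{Huang}
H.-W.~Huang, The classification of Leonard triples of QRacah type,
{\em Linear Algebra Appl.} 436 (2012), 1442--1472; arXiv:1108.0458.

\bibitem{Talg}
P.~Terwilliger, The subconstituent algebra of an association scheme I,
{\em J. Algebraic Combin.} 1 (1992), 363--388.

\bibitem{Talg2}
P.~Terwilliger, The subconstituent algebra of an association scheme II,
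{\em J. Algebraic Combin.} 2 (1993), 73--103.

\bibitem{LS}
P.~Terwilliger, Two linear transformations each tridiagonal with respect to an
eigenbasis of the other, {\em Linear Algebra Appl.} 330 (2001), 149--203;
arXiv:math/0406555.

\bibitem{UAWA}
P.~Terwilliger, The universal Askey-Wilson algebra,
{\em SIGMA} 7 (2011), 069; arXiv:1104.2813.

\bibitem{Notes}
P.~Terwilliger, Notes on the Leonard system classification, arXiv:2003.09668.

\bibitem{TV}
P.~Terwilliger, R.~Vidunas, Leonard pairs and the Askey-Wilson relations,
{\em J. Algebra Appl.} 3 (2004), 411--426; arXiv:math/0305356.

\bibitem{TZ}
P.~Terwilliger, A.~\v{Z}itnik, Distance-regular graphs of $q$-Racah type and
the universal Askey-Wilson algebra, {\em J. Combin. Theory Ser. A} 125 (2014),
98--112; arXiv:1307.7968. Theorem numbers refer to the arXiv version.

\bibitem{Wor}
C.~Worawannotai, Dual polar graphs, the quantum algebra
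$U_q(\mathfrak{sl}_2)$, and Leonard systems of dual $q$-Krawtchouk type,
{\em Linear Algebra Appl.} 438 (2013), 443--497; arXiv:1205.2144.

\bibitem{Zhedanov}
A.~S.~Zhedanov, ``Hidden symmetry'' of Askey-Wilson polynomials,
{\em Theoret. and Math. Phys.} 89 (1991), 1146--1157.

\end{thebibliography}

\end{document}
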